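\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}
\title[A short proof of the existence of the global attractor]{A short proof
of the existence of the global attractor for a nonlocal plate equation in
$\mathbb{R}^{n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B41, 35G20, 74K20}
\keywords{plate equation, global attractor, localized damping}

\begin{abstract}
Khanmamedov and Simsek proved that a plate equation in $\R^{n}$ with a
nonlocal nonlinearity has a global attractor when the damping coefficient is
positive almost everywhere and bounded away from zero near infinity. We give a
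short proof of their theorem, including the critical exponent, by showing that
the difference between a sequence of solutions and its weak limit
asymptotically solves an unforced, uniformly damped equation.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the global attractor of the damped plate equation
\begin{equation}
u_{tt}+\Delta ^{2}u+\alpha (x)u_{t}+\lambda u
+f(\Vert u(t)\Vert _{L^{p}(\R^{n})})|u|^{p-2}u=h(x),
\quad (t,x)\in (0,\infty )\times \R^{n}.  \label{1.1}
\end{equation}

Nonlinearities of this form are met in aeroelasticity ($f$ constant) and in
the description of Kerr-like media ($p=2$); references can be found in
\cite{KS}.

The main issue in constructing an attractor for \eqref{1.1} is asymptotic
compactness. Since the $L^{p}$ norm is not weakly continuous on
$H^{2}(\R^{n})$, a weak limit of solutions need not be a solution, and Ball's
energy method \cite{Ball} is not directly available. Arat, Khanmamedov and
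Simsek \cite{AKS} dealt with the analogous problem for a Berger type
nonlinearity and uniformly positive damping. Khanmamedov and Simsek \cite{KS}
then obtained the attractor for \eqref{1.1}, allowing $\alpha $ to come
arbitrarily close to zero in a ball. They estimate the difference of two
solutions by means of tail estimates, an interior multiplier of the type
$x\cdot \nabla $, two time-weighted energy inequalities, and a compensated
compactness argument with iterated limits and three truncations. Related
techniques are applied to a strongly damped equation in \cite{KY}. We know of
no other proof of the theorem of \cite{KS}.

The proof given here needs no spatial cut-off multipliers, tail estimates or
compensated compactness. The function $u_{t}+i\Delta u$ solves a
Schr\"{o}dinger equation, and so the velocities are compact in $L^{2}$ locally
in space and time. Hence, if we subtract from a sequence of solutions its weak
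limit, we may increase the damping of the difference in a ball at the price of
a vanishing error. The nonlinear term splits in the manner of Brezis and Lieb
\cite{BL}, again with a vanishing error. What is left is an unforced equation
with uniformly positive damping, for which one standard energy inequality
gives exponential decay.

The individual tools are known. The passage from plates to the Schr\"{o}dinger
equation is classical in control theory (see \cite{Leb}). Lemma \ref{L1} is a
qualitative form of local smoothing (see \cite{CS}); we prove it by the
$TT^{\ast }$ method from the boundedness of the Schr\"{o}dinger kernel, a
familiar source of compactness (see, for example, \cite{DF}). Local smoothing
was used to construct an attractor for the damped cubic Schr\"{o}dinger
equation by Goubet and Molinet \cite{GM}, and weak limits solving an equation
with a modified time-dependent coefficient appear in Molinet \cite{Mol}.
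Gronwall's inequality with a coefficient that is small on average is used as in
Pata and Zelik \cite{PZ}. From \cite{KS} we keep the idea of regularizing the
nonlocal coefficient and controlling its derivative through the dissipation,
as well as the final appeal to the gradient structure.

Section 2 contains the hypotheses, the basic facts about solutions and the
theorem. In Section 3 we prove three lemmas, deduce the asymptotic compactness
from them, and identify the attractor.

\section{Statement of the problem and the main result}

The Cauchy problem under study, for real-valued $u$, is
\begin{gather}
u_{tt}+\Delta ^{2}u+\alpha (x)u_{t}+\lambda u+f(\Vert u(t)\Vert _{p})g(u)=h(x),
\quad (t,x)\in (0,\infty )\times \R^{n},  \label{eq} \\
u(0,x)=u_{0}(x),\quad u_{t}(0,x)=u_{1}(x),\quad x\in \R^{n}.  \label{ic}
\end{gather}
Here $g(s)=|s|^{p-2}s$ and $\Vert \cdot \Vert _{p}$ is the norm of
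$L^{p}(\R^{n})$. As in \cite{KS}, we suppose throughout that $\lambda >0$,
$h\in L^{2}(\R^{n})$, $p\geq 2$, $p(n-4)\leq 2n-4$, and
\begin{gather}
\alpha \in L^{\infty }(\R^{n}),\quad \alpha >0\ \text{ a.e. in }\R^{n},
\label{a1} \\
\alpha \geq \alpha _{0}>0\ \text{ a.e. in }\{|x|\geq r_{0}\}\ \text{ for some }
r_{0},  \label{a2} \\
f\in C^{1}([0,\infty )),\quad f\geq 0.  \label{f}
\end{gather}

Function spaces are taken over $\R^{n}$ unless another set is indicated, and
$\Vert \cdot \Vert $, $\langle \cdot ,\cdot \rangle $ denote the norm and the
inner product of $L^{2}$. On $\HH=H^{2}\times L^{2}$ we use the equivalent norm
and the energy
\begin{equation*}
\Vert (y_{0},y_{1})\Vert _{\HH}^{2}=\Vert \Delta y_{0}\Vert ^{2}
+\lambda \Vert y_{0}\Vert ^{2}+\Vert y_{1}\Vert ^{2},\qquad
E(y(t))=\tfrac{1}{2}\Vert (y(t),y_{t}(t))\Vert _{\HH}^{2}.
\end{equation*}
The restriction on $p$ gives $H^{2}\subset L^{2}\cap L^{2p-2}\subset L^{p}$, so
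that
\begin{equation}
\Vert y\Vert _{p}\leq c\Vert y\Vert _{H^{2}},\qquad
\Vert g(y)\Vert \leq c\Vert y\Vert _{H^{2}}^{p-1}.  \label{sob}
\end{equation}

Let $U(t)$ be the unitary group in $\HH$ of the equation
$y_{tt}+\Delta ^{2}y+\lambda y=0$. If $G$ is locally integrable in time with
values in $L^{2}$, a weak solution of $y_{tt}+\Delta ^{2}y+\lambda y=G$ is a
function satisfying Duhamel's formula
\begin{equation}
(y(t),y_{t}(t))=U(t-s)(y(s),y_{t}(s))+\int_{s}^{t}U(t-\tau )(0,G(\tau ))\,d\tau .
\label{duh}
\end{equation}
The pair $(y,y_{t})$ is then continuous in $\HH$, and mollification in $x$
gives the usual identities between derivatives of absolutely continuous
functions:
\begin{equation}
\begin{gathered}
\frac{d}{dt}E(y)=\langle G,y_{t}\rangle ,\qquad
\frac{d}{dt}\Vert y\Vert _{p}^{p}=p\langle g(y),y_{t}\rangle , \\
\frac{d}{dt}\langle y,y_{t}\rangle =\Vert y_{t}\Vert ^{2}
-\Vert \Delta y\Vert ^{2}-\lambda \Vert y\Vert ^{2}+\langle G,y\rangle .
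\end{gathered}
\label{id}
\end{equation}

For $\varphi =(y_{0},y_{1})\in \HH$ put
\begin{equation*}
\Phi (\varphi )=\tfrac{1}{2}\Vert \varphi \Vert _{\HH}^{2}
+\tfrac{1}{p}F(\Vert y_{0}\Vert _{p}^{p})-\langle h,y_{0}\rangle ,\qquad
F(r)=\int_{0}^{r}f(s^{1/p})\,ds.
\end{equation*}
This functional is continuous, is bounded on bounded sets, and satisfies
\begin{equation}
\Phi (\varphi )\geq \tfrac{1}{4}\Vert \varphi \Vert _{\HH}^{2}
-\lambda ^{-1}\Vert h\Vert ^{2}.  \label{coer}
\end{equation}
By H\"{o}lder's inequality and \eqref{f}, the map
$y\mapsto f(\Vert y\Vert _{p})g(y)$ from $H^{2}$ to $L^{2}$ is Lipschitz on
bounded sets. The contraction principle applied to \eqref{duh} therefore solves
\eqref{eq}--\eqref{ic} locally in time. The identities \eqref{id} give the
energy equality, and by \eqref{coer} the solution is global. We thus have the
following standard statement.

\begin{theorem}
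Let \eqref{a1}--\eqref{f} hold. For each $\varphi =(u_{0},u_{1})\in \HH$ there
is exactly one weak solution $u$ of \eqref{eq}--\eqref{ic} on $[0,\infty )$.
The maps $S(t)\varphi =(u(t),u_{t}(t))$ form a strongly continuous semigroup of
continuous operators in $\HH$, and
\begin{equation}
\Phi (S(t)\varphi )+\int_{0}^{t}\Vert \sqrt{\alpha }\,u_{t}(\tau )\Vert ^{2}d\tau
=\Phi (\varphi ),\quad \forall t\geq 0.  \label{en}
\end{equation}
\end{theorem}

Denote by $\mathcal{N}$ the set of stationary points of the semigroup. A full
trajectory is a curve $\xi :\R\rightarrow \HH$ with $S(t)\xi (s)=\xi (t+s)$ for
$t\geq 0$, $s\in \R$. The unstable manifold $\mathcal{M}^{u}(\mathcal{N})$ is
the union of those full trajectories for which
$\operatorname{dist}(\xi (s),\mathcal{N})\rightarrow 0$ as
$s\rightarrow -\infty $. A global attractor is a compact set $\mathcal{A}$
which satisfies $S(t)\mathcal{A}=\mathcal{A}$ for $t\geq 0$ and attracts every
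bounded set. The result to be proved is \cite[Theorem 2.2]{KS}.

\begin{theorem}
\label{main}Let \eqref{a1}--\eqref{f} hold. Then $\{S(t)\}_{t\geq 0}$ has a
global attractor $\mathcal{A}$ in $H^{2}(\R^{n})\times L^{2}(\R^{n})$, and this
attractor coincides with $\mathcal{M}^{u}(\mathcal{N})$.
\end{theorem}

\begin{remark}
Condition \eqref{a2} enters our proof only through the fact that the set
\begin{equation*}
\Omega =\{x\in \R^{n}:\alpha (x)<\alpha _{0}\}
\end{equation*}
has finite measure, so the theorem holds under this weaker assumption. On the
other hand, we use the free Schr\"{o}dinger kernel, and we do not treat the
boundary value problems mentioned without proof in \cite[Remark 2.1]{KS}.
\end{remark}

\section{Proof of Theorem \ref{main}}

Fix a bounded set $B\subset \HH$. By \eqref{coer} and \eqref{en}, there is a
constant $c_{B}$ such that every solution with initial data in $B$ satisfies
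\begin{equation}
\sup_{t\geq 0}\Vert (u(t),u_{t}(t))\Vert _{\HH}\leq c_{B},\qquad
\int_{0}^{\infty }\Vert \sqrt{\alpha }\,u_{t}(t)\Vert ^{2}dt\leq c_{B}.
\label{bd}
\end{equation}
Let $\mathcal{V}\subset L^{2}((0,1)\times \R^{n})$ be the set of all functions
$(t,x)\mapsto u_{t}(s+t,x)$, where $u$ is such a solution and $s\geq 0$. Our
first lemma provides compactness on the set where the damping is weak.

\begin{lemma}
\label{L1}The restrictions of the elements of $\mathcal{V}$ to
$Q=(0,1)\times \Omega $ form a relatively compact subset of $L^{2}(Q)$.
\end{lemma}

\begin{proof}
In this proof the spaces are complex. The function
$w(t)=(u_{t}+i\Delta u)(s+t)$ is continuous in $L^{2}$ and solves
$w_{t}-i\Delta w=G$, where $G(t)=(u_{tt}+\Delta ^{2}u)(s+t)$. By \eqref{eq},
\eqref{sob} and \eqref{bd}, the pairs $(w(0),G)$ lie in a bounded subset of
$X=L^{2}\times L^{2}(0,1;L^{2})$. Since
$u_{t}(s+\cdot )=\operatorname{Re}w$, it is enough to show that the bounded
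operator $K:X\rightarrow L^{2}(Q)$,
\begin{equation*}
K(w_{0},G)(t)=\Big(e^{it\Delta }w_{0}
+\int_{0}^{t}e^{i(t-\tau )\Delta }G(\tau )\,d\tau \Big)\Big|_{\Omega },
\end{equation*}
is compact. Extending $\psi \in L^{2}(Q)$ by zero, we compute
\begin{gather*}
K^{\ast }\psi =\Big(\int_{0}^{1}e^{-i\sigma \Delta }\psi (\sigma )\,d\sigma ,\ \
\tau \mapsto \int_{\tau }^{1}e^{i(\tau -\sigma )\Delta }\psi (\sigma )\,d\sigma
\Big), \\
(KK^{\ast }\psi )(t)=\Big(\int_{0}^{1}(1+\min \{t,\sigma \})\,
e^{i(t-\sigma )\Delta }\psi (\sigma )\,d\sigma \Big)\Big|_{\Omega }.
\end{gather*}
Let $\varepsilon >0$. As $e^{it\Delta }$ is unitary, the part of the last
integral with $|t-\sigma |\leq \varepsilon $ defines, by Young's inequality, an
operator of norm at most $4\varepsilon $. For $t\neq 0$, the operator
$e^{it\Delta }$ has the kernel $(4\pi it)^{-n/2}e^{i|x-x^{\prime }|^{2}/(4t)}$.
So the part with $|t-\sigma |>\varepsilon $ has a bounded kernel on the set
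$Q\times Q$ of finite measure, and is a Hilbert--Schmidt operator. Thus
$KK^{\ast }$ is a norm limit of compact operators. Hence it is compact, and so
is $K$.
\end{proof}

It follows that the velocity is small on average over long time intervals.

\begin{lemma}
\label{L2}For each $\gamma >0$ there is a constant $c_{\gamma }$ such that all
solutions with initial data in $B$ satisfy
\begin{equation*}
\int_{s}^{t}\Vert u_{t}(\tau )\Vert \,d\tau \leq \gamma (t-s)+c_{\gamma },
\quad \forall t\geq s\geq 0.
\end{equation*}
\end{lemma}

\begin{proof}
Write $Y=L^{2}((0,1)\times \R^{n})$. There is $\eta >0$ such that
\begin{equation}
y\in \mathcal{V},\quad \Vert \sqrt{\alpha }\,y\Vert _{Y}^{2}\leq \eta
\quad \Longrightarrow \quad \Vert y\Vert _{Y}\leq \gamma .  \label{imp}
\end{equation}
Otherwise we could find $y_{j}\in \mathcal{V}$ with
$\sqrt{\alpha }\,y_{j}\rightarrow 0$ in $Y$ and $\Vert y_{j}\Vert _{Y}>\gamma $.
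Outside $Q$ we have $\alpha \geq \alpha _{0}$, so $y_{j}\rightarrow 0$ in
$L^{2}$ there. By Lemma \ref{L1}, a subsequence converges in $L^{2}(Q)$, and its
limit vanishes because $\alpha >0$ a.e. This is a contradiction.

Now divide $[s,t]$ into unit intervals and one shorter interval. By \eqref{bd},
the integral of $\Vert \sqrt{\alpha }\,u_{t}\Vert ^{2}$ exceeds $\eta $ on at
most $c_{B}/\eta $ of the unit intervals. Each of these, and the shorter
interval, contributes at most $c_{B}$ to the integral of $\Vert u_{t}\Vert $.
Each of the others contributes at most $\gamma $, by \eqref{imp} and the
Cauchy--Schwarz inequality.
\end{proof}

The last lemma is a known variant of the Brezis--Lieb lemma \cite{BL}.

\begin{lemma}
\label{L3}Let $y\in H^{2}$ and let $z_{k}\rightarrow 0$ weakly in $H^{2}$. Then
$g(y+z_{k})-g(y)-g(z_{k})\rightarrow 0$ strongly in $L^{2}$, and
$g(y+z_{k})\rightarrow g(y)$ weakly in $L^{2}$.
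\end{lemma}

\begin{proof}
For $p=2$ there is nothing to prove, so let $q=2p-2>2$. If $0<\theta <q$, the
sequence $|z_{k}|^{\theta }$ is bounded in $L^{q/\theta }$ and, by Rellich's
theorem, tends to zero in measure on every ball. Therefore
\begin{equation}
|z_{k}|^{\theta }\rightarrow 0\ \text{ weakly in }L^{q/\theta }.  \label{wk}
\end{equation}
For real numbers $|s|\leq |r|$, both $|g(r+s)-g(r)|$ and $|g(s)|$ are at most
$c|r|^{p-2}|s|$. By symmetry in $r$ and $s$, we obtain
\begin{equation*}
\Vert g(y+z_{k})-g(y)-g(z_{k})\Vert ^{2}\leq c\int_{\R^{n}}
\big(|y|^{q-2}|z_{k}|^{2}+|y|^{2}|z_{k}|^{q-2}\big)\,dx.
\end{equation*}
Since $|y|^{q-\theta }$ belongs to the dual of $L^{q/\theta }$, the right-hand
side tends to zero by \eqref{wk} with $\theta =2$ and $\theta =q-2$. Finally,
\eqref{wk} with $\theta =p-1$ shows that $g(z_{k})\rightarrow 0$ weakly in
$L^{2}$, so the second assertion follows from the first.
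\end{proof}

With these lemmas we can establish the asymptotic compactness of the semigroup.

\begin{theorem}
\label{ac}Let \eqref{a1}--\eqref{f} hold and let $B\subset \HH$ be bounded. If
$\varphi _{k}\in B$ and $t_{k}\rightarrow \infty $, then some subsequence of
$S(t_{k})\varphi _{k}$ converges in $\HH$.
\end{theorem}

\begin{proof}
For $t\geq -t_{k}$ put
\begin{equation*}
(v_{k}(t),v_{kt}(t))=S(t_{k}+t)\varphi _{k},\qquad
a_{k}(t)=f(\Vert v_{k}(t)\Vert _{p}).
\end{equation*}
On a given time interval we consider only those $k$ for which these functions
are defined. The positive constants $c_{1},c_{2},\dots $ depend only on $B$ and
on the data of the equation.

\smallskip
\noindent \textbf{Step 1 (The weak limit):} By \eqref{bd} and \eqref{eq}, the
curves $(v_{k},v_{kt})$ are uniformly bounded in $\HH$ and uniformly Lipschitz
in $L^{2}\times H^{-2}$. By \eqref{sob} and \eqref{id}, the scalar functions
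$\Vert v_{k}\Vert _{p}^{p}$ are bounded by some $M$ and uniformly Lipschitz. The
Arzel\`{a}--Ascoli theorem and a diagonal argument give a subsequence along
which
\begin{equation*}
(v_{k}(t),v_{kt}(t))\rightarrow (v(t),\widetilde{v}(t))\ \text{ weakly in }\HH,
\qquad a_{k}(t)\rightarrow a(t),\qquad \forall t\leq 0.
\end{equation*}
By Lemma \ref{L3}, $a_{k}(t)g(v_{k}(t))\rightarrow a(t)g(v(t))$ weakly in
$L^{2}$ for each $t$. Dominated convergence now allows us to pass to the weak
limit in \eqref{duh}. We find that $\widetilde{v}=v_{t}$ and that $v$ is a weak
solution of
\begin{equation}
v_{tt}+\Delta ^{2}v+\alpha v_{t}+\lambda v+a(t)g(v)=h,\quad t\leq 0,
\label{lim}
\end{equation}
with $\Vert (v,v_{t})\Vert _{\HH}\leq c_{B}$. There will be no need to identify
$a(t)$.

\smallskip
\noindent \textbf{Step 2 (The equation for the difference):} Let
$z_{k}=v_{k}-v$ and $\beta =\alpha +\alpha _{0}\chi _{\Omega }$, where
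$\chi _{\Omega }$ is the indicator function of $\Omega $. Then
$\beta \geq \alpha _{0}$ a.e. in $\R^{n}$, and subtracting \eqref{lim} from the
equation for $v_{k}$ gives
\begin{equation}
z_{ktt}+\Delta ^{2}z_{k}+\beta z_{kt}+\lambda z_{k}+a_{k}(t)g(z_{k})=\rho _{k},
\label{z}
\end{equation}
where
\begin{equation*}
\rho _{k}=\alpha _{0}\chi _{\Omega }z_{kt}
-a_{k}\big(g(v+z_{k})-g(v)-g(z_{k})\big)+(a-a_{k})g(v).
\end{equation*}
We claim that
\begin{equation}
\lim_{k\rightarrow \infty }\int_{-T}^{0}\Vert \rho _{k}(t)\Vert \,dt=0,
\quad \forall T>0.  \label{rho}
\end{equation}
Indeed, for each integer $j\geq 1$, the sequence $z_{kt}$ tends to zero weakly
in $L^{2}((-j,1-j)\times \Omega )$, and hence strongly by Lemma \ref{L1}. The
other two terms of $\rho _{k}$ are uniformly bounded in $L^{2}$, and they tend
to zero in $L^{2}$ for each $t$ by Lemma \ref{L3} and Step 1.

\smallskip
\noindent \textbf{Step 3 (Decay of the difference):} Since
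$\Vert (z_{k},z_{kt})\Vert _{\HH}\leq 2c_{B}$ and $p\geq 2$, it follows from
\eqref{sob} that
\begin{equation}
\Vert z_{k}\Vert _{p}^{p}+|\langle g(z_{k}),z_{kt}\rangle |\leq c_{1}E(z_{k}).
\label{quad}
\end{equation}
Let $\delta =\frac{1}{2}\min \{\alpha _{0},\sqrt{\lambda }\}$. The function
$s\mapsto f(s^{1/p})$ need not be differentiable at zero, so we choose, by the
Weierstrass theorem, a polynomial $P$ with
$0\leq P(s)-f(s^{1/p})\leq \delta /c_{1}$ on $[0,M]$. By \eqref{sob},
\eqref{id} and \eqref{bd}, the functions
$b_{k}(t)=P(\Vert v_{k}(t)\Vert _{p}^{p})$ are uniformly bounded and satisfy
\begin{equation}
0\leq a_{k}\leq b_{k}\leq a_{k}+\delta /c_{1},\qquad
|b_{k}^{\prime }|\leq c_{2}\Vert v_{kt}\Vert .  \label{b}
\end{equation}
Define
\begin{equation*}
V_{k}=E(z_{k})+\frac{b_{k}}{p}\Vert z_{k}\Vert _{p}^{p}
+\delta \langle z_{k},z_{kt}\rangle
+\frac{\delta }{2}\langle \beta z_{k},z_{k}\rangle .
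\end{equation*}
As $\delta |\langle z_{k},z_{kt}\rangle |\leq \frac{1}{2}E(z_{k})$, we have
\begin{equation}
\tfrac{1}{2}E(z_{k})\leq V_{k}\leq c_{3}E(z_{k}).  \label{eqv}
\end{equation}
Applying \eqref{id} to \eqref{z}, we get
\begin{align*}
V_{k}^{\prime }={}& -\langle (\beta -\delta )z_{kt},z_{kt}\rangle
-\delta \big(\Vert \Delta z_{k}\Vert ^{2}+\lambda \Vert z_{k}\Vert ^{2}
+a_{k}\Vert z_{k}\Vert _{p}^{p}\big) \\
& +(b_{k}-a_{k})\langle g(z_{k}),z_{kt}\rangle
+\frac{b_{k}^{\prime }}{p}\Vert z_{k}\Vert _{p}^{p}
+\langle \rho _{k},z_{kt}+\delta z_{k}\rangle .
\end{align*}
The first line is at most $-2\delta E(z_{k})$, because
$\beta -\delta \geq \delta $. By \eqref{quad} and \eqref{b}, the three terms of
the second line are at most $\delta E(z_{k})$,
$c_{1}c_{2}\Vert v_{kt}\Vert E(z_{k})$ and $c_{4}\Vert \rho _{k}\Vert $,
respectively. Hence, by \eqref{eqv}, with $\kappa =\delta /(2c_{3})$,
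\begin{equation*}
V_{k}^{\prime }\leq \big(c_{5}\Vert v_{kt}\Vert -2\kappa \big)V_{k}
+c_{4}\Vert \rho _{k}\Vert .
\end{equation*}
Lemma \ref{L2} with $\gamma =\kappa /c_{5}$ yields
\begin{equation*}
\int_{s}^{0}\big(c_{5}\Vert v_{kt}(t)\Vert -2\kappa \big)\,dt
\leq -\kappa |s|+c_{6},\quad -t_{k}\leq s\leq 0.
\end{equation*}
So, by Gronwall's inequality, for $0<T\leq t_{k}$,
\begin{equation*}
V_{k}(0)\leq e^{c_{6}}\Big(e^{-\kappa T}V_{k}(-T)
+c_{4}\int_{-T}^{0}\Vert \rho _{k}(t)\Vert \,dt\Big).
\end{equation*}
Here $V_{k}(-T)$ is bounded independently of $k$ and $T$. In view of
\eqref{rho} and \eqref{eqv}, we conclude that
\begin{equation*}
\limsup_{k\rightarrow \infty }E(z_{k}(0))\leq c_{7}e^{-\kappa T},
\quad \forall T>0.
\end{equation*}
Letting $T\rightarrow \infty $, we see that
$S(t_{k})\varphi _{k}\rightarrow (v(0),v_{t}(0))$ strongly in $\HH$.
\end{proof}

Theorem \ref{main} now follows by the usual argument for gradient systems
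(compare \cite[Corollary 7.5.7]{CL}), which we recall. For a nonempty bounded
set $B$, let $\omega (B)$ be the set of limits of sequences
$S(t_{k})\varphi _{k}$ with $\varphi _{k}\in B$ and $t_{k}\rightarrow \infty $.
For any semigroup of continuous operators with the property in Theorem
\ref{ac}, it is elementary that $\omega (B)$ is nonempty and compact, attracts
$B$, and satisfies $S(t)\omega (B)=\omega (B)$ (see \cite[Chapter 3]{Lad}).

Each point of $\omega (B)$ therefore lies on a full trajectory $\xi $ contained
in $\omega (B)$. The bounded monotone function $\Phi (\xi (s))$ has a limit
$\ell $ as $s\rightarrow -\infty $. If $s_{j}\rightarrow -\infty $ and
$\xi (s_{j})\rightarrow \psi $, then
$\Phi (S(t)\psi )=\lim_{j}\Phi (\xi (s_{j}+t))=\ell $ for all $t\geq 0$. By
\eqref{en} and \eqref{a1}, the solution starting from $\psi $ has zero
velocity, that is, $\psi \in \mathcal{N}$. Since $\omega (B)$ is compact, this
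proves that
\begin{equation*}
\omega (B)\subset \mathcal{A}:=\mathcal{M}^{u}(\mathcal{N}).
\end{equation*}
In particular, $\mathcal{A}$ attracts every bounded set.

A stationary point has the form $(y,0)$, and testing its equation with $y$
gives $\Vert \Delta y\Vert ^{2}+\lambda \Vert y\Vert ^{2}\leq
\langle h,y\rangle $. Thus $\mathcal{N}$ is bounded. As $\Phi $ does not
increase along trajectories, its values on $\mathcal{A}$ do not exceed its
supremum over the unit neighbourhood of $\mathcal{N}$, and so $\mathcal{A}$ is
bounded by \eqref{coer}. Finally, $S(t)\mathcal{A}=\mathcal{A}$ by the
definition of the unstable manifold, whence
$\mathcal{A}\subset \omega (\mathcal{A})\subset \mathcal{A}$. Consequently
$\mathcal{A}=\omega (\mathcal{A})$ is compact, and Theorem \ref{main} is
proved. \qed

\end{document}
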